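# A short proof of the M-system characterization of PI extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai proved that an extension $\pi$ of minimal compact flows or semiflows is PI exactly when the diagonal is the only M-system in $R_\pi$ that contains the diagonal. He also proved that a non-PI extension of metric flows carries a canonical Li–Yorke chaotic M-flow. We prove these results in full generality from the definitions, without assuming any structure theorem. The characterization needs no enveloping semigroup, idempotents, $\tau$-topology or invariant measures. The main tool is that, in the universal minimal system, the closure of any union of graphs of automorphisms has continuously varying fibres.

## 1. Introduction

### Definitions and statement

Let $T$ be a topological monoid, for example a group. A *system* is a nonempty compact Hausdorff space with a continuous $T$-action. *Maps* between systems are continuous and equivariant. A *subsystem* is a nonempty closed set $N$ with $TN\subseteq N$. A point is *almost periodic* (a.p.) if it lies in a minimal subsystem, also called a *minimal set*.

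Put $T^{-1}U=\{z: tz\in U\text{ for some }t\in T\}$. A system is *transitive* if $T^{-1}U$ is dense for every nonempty open $U$. An *M-system* is a transitive system with dense a.p. points.

Write $z\rightsquigarrow w$ in a system $W$ if $(z,w)$ lies in the closure of $\{(v,tv):v\in W,\ t\in T\}$. For a subsystem $N\subseteq V\times V$, the regionally proximal relation of $N$ is
$$Q(N)=\{z\in N: z\rightsquigarrow d\text{ in }N\text{ for some }d\in N\cap\Delta_V\},$$
where $\Delta_V$ is the diagonal.

For a map $\theta:V\to Z$, put $\theta^{(2)}=\theta\times\theta$ and $R_\theta=\{(v,v'):\theta v=\theta v'\}$. When $V$ and $Z$ are minimal, $\theta$ is called:

- *proximal* if $\Delta_V$ is the only minimal set in $R_\theta$, or equivalently if every orbit closure in $R_\theta$ meets $\Delta_V$;
- *equicontinuous* if $Q(R_\theta)=\Delta_V$ (these are the "almost periodic" extensions of [5]);
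- *strictly PI* if it is the composite of a transfinite tower of minimal systems, with proximal or equicontinuous successor steps and inverse limits at limit ordinals;
- *PI* if $\theta\rho$ is strictly PI for some proximal map $\rho:V'\to V$ with $V'$ minimal.

**Theorem.** Let $\pi:X\to Y$ be a map of minimal systems.

**(A)** There is a greatest M-system $L$ with $\Delta_X\subseteq L\subseteq R_\pi$. The following are equivalent:

1. $\pi$ is PI.
2. Every M-system in $R_\pi$ is minimal.
3. $L=\Delta_X$; that is, $\Delta_X$ is the only M-system in $R_\pi$ containing $\Delta_X$.

**(B)** $L$ equals Dai's canonical system $\mathtt M_\infty$. If $\pi$ is Ellis weakly mixing, then $L$ is the closure of the set of a.p. points of $R_\pi$. In particular, an Ellis weakly mixing extension that is not proximal is not PI.

**(C)** Suppose that $T$ is a group, $X$ is metrizable and $\pi$ is not PI. Call $(x,x')$ a *Li–Yorke pair* if $\overline{T(x,x')}=L$. For every $y$ in a residual subset of $Y$:

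1. For residually many $x\in\pi^{-1}y$, the points $x'$ such that $(x,x')$ is a Li–Yorke pair form a residual subset of $L[x]=\{x':(x,x')\in L\}$.
2. The fibre $\pi^{-1}y$ contains a Cantor set in which any two distinct points form a Li–Yorke pair.

The two notions in (B) are recalled in §5. The theorem contains both main assertions of Dai [5], namely his Theorems 3.5, 3.10 and 5.1, Lemma 3.12 and Proposition 5.7. His additional results on sensitivity and syndetic distality are independent of these and are not treated here.

### Previous proofs

The equivalence (1)⇔(2) is due to Bronstein [4] for metric flows and to van der Woude [14] without metrizability. See also McMahon–Nachman [10], and Gerko [7] for semigroups. Dai added condition (3), the system $\mathtt M_\infty$ and chaos relative to it. Earlier, Akin, Glasner, Huang, Shao and Ye [1] proved that a non-PI minimal metric system generated by one map is chaotic.

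The proofs of the general characterization known to me rest on the algebraic structure theory of Ellis–Glasner–Shapiro [6]; see also Veech [13]. There are $\tau$-free proofs of related, more special results. De Vries [15] treats distal extensions using relatively invariant measures. Blahodatna, Detmold, Glasscock and Le [3] treat the absolute regionally proximal relation for commutative semigroups.

### What is new

The contribution is the proof, which also identifies $\mathtt M_\infty$ intrinsically as a greatest element. It replaces the results that [5] imports as follows.

| Imported in [5] | Used here |
|---|---|
| The structure theorem for minimal systems and the algebraic criterion for PI [5, 3.3 and 3.6] | Lemma 2 and Proposition 3 |
| The theory of $\tau$-closed subgroups and their derived groups | One induction along a tower (Lemma 5) |
| Minimality of transitive distal extensions in the nonmetric case [5, 1.7c] | Zorn's lemma (Lemma 4) and a section |

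Beyond the elementary facts at the start of §2, the only theorem we quote is Mycielski's, which supplies the Cantor set in (C).

Several ideas are borrowed:

- Working with graphs of automorphisms follows Auslander, Ellis and Ellis [2].
- Building proximal extensions in a hyperspace comes from [6].
- Comparing the fibres of an invariant set at regionally proximal points goes back to McMahon [9] and Veech [13]. Lifting regional proximality is also classical.
- Lemma 1 is Ellis's universal minimal system, obtained by a counting argument in the manner of Gutman and Li [8].
- The category method of §6 follows [12], [1] and [5].

## 2. Preliminaries

We use the following facts freely. Every system contains a minimal set, and a map into a minimal system is onto. Under a surjective map, the minimal sets of the target are exactly the images of the minimal sets of the source. Images of M-systems are M-systems. Inverse limits of minimal systems are minimal. Quotients by closed invariant equivalence relations are systems. So is the hyperspace $2^W$ of nonempty closed subsets of a system $W$, with the Vietoris topology.

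A minimal set that meets an open set $U$ lies in $T^{-1}U$. This gives the second half of the following criterion.

**(M)** In an M-system, any finitely many nonempty open sets are met by one minimal set. Conversely, if any two nonempty open sets are met by one minimal set, the system is an M-system.

For the first half, choose $t_2,\dots,t_r$ successively so that $U_1\cap t_2^{-1}U_2\cap\dots\cap t_r^{-1}U_r\ne\emptyset$, and take an a.p. point in this set.

Next, $z\rightsquigarrow w$ holds exactly when $z\in\overline{T^{-1}U}$ for every open $U\ni w$. We need two properties.

**(P1)** Always $z\rightsquigarrow z$. If $z\rightsquigarrow w$ and $w'\in\overline{Tw}$, then $z\rightsquigarrow w'$.

**(P2)** Maps preserve $\rightsquigarrow$. Under a surjective map, every relation $z'\rightsquigarrow w'$ in the target is the image of a relation $z\rightsquigarrow w$ in the source.

For (P1), if $U\ni w'$ is open, then $T^{-1}U$ is an open neighbourhood of $w$, and $T^{-1}T^{-1}U=T^{-1}U$. Property (P2) holds because continuous maps of compact Hausdorff spaces commute with closure.

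**Lemma 1.** There is a minimal system $\Omega$ such that, for every system $W$, each minimal set in $\Omega\times W$ is the graph of a map $\Omega\to W$.

*Proof.* A minimal system has a dense orbit, so it has at most $\kappa=\max(\aleph_0,2^{2^{|T|}})$ points. Suppose every minimal system were the image of a minimal system under a non-injective map. Taking inverse limits at limit ordinals, we could build a tower of minimal systems of height $\kappa^+$ with non-injective steps. If $V$ is its top, the maps from $V$ to the lower levels would give a strictly decreasing chain of $\kappa^+$ relations in $V\times V$. This is impossible, since $|V\times V|\le\kappa$.

So there is a minimal $\Omega$ such that every map from a minimal system to $\Omega$ is an isomorphism. Apply this to the projection of a minimal set in $\Omega\times W$. ∎

Thus $\Omega$ maps into every system. Also, a map $\Omega\to V$ lifts through any surjective map $W\to V$: take a minimal set in the fibre product.

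Let $G=\operatorname{Aut}(\Omega)$. Applying Lemma 1 in both coordinates shows that the minimal sets of $\Omega\times\Omega$ are exactly the graphs
$$\Gamma_\alpha=\{(m,\alpha m):m\in\Omega\},\qquad\alpha\in G.$$
For a map $\varphi$ defined on $\Omega$, consider the subgroup
$$G(\varphi)=\{\alpha\in G:\varphi\alpha=\varphi\}=\{\alpha\in G:\Gamma_\alpha\subseteq R_\varphi\}.$$
Let $\varphi:\Omega\to V$ and $\theta:V\to Z$ be onto. The minimal sets of $R_\theta$ are the sets $\varphi^{(2)}\Gamma_\alpha$ with $\alpha\in G(\theta\varphi)$. Hence
$$\theta\text{ is proximal}\iff G(\varphi)=G(\theta\varphi).\tag{2.1}$$

For nonempty $S\subseteq G$, put
$$\Gamma_S=\overline{\bigcup_{\alpha\in S}\Gamma_\alpha},\qquad \sigma_S(m)=\{n:(m,n)\in\Gamma_S\}.$$
Then $\Gamma_S$ is a subsystem with dense a.p. points.

**Lemma 2.** The function $\sigma_S:\Omega\to2^\Omega$ is continuous and equivariant. Moreover, $\sigma_S\circ\beta=\sigma_{S\beta}$ for $\beta\in G$.

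*Proof.* The set
$$\{(m,K)\in\Omega\times2^\Omega:\ Sm\subseteq K,\ \ \{m\}\times K\subseteq\Gamma_S\}$$
is closed and invariant, and it contains $(m,\overline{Sm})$. By Lemma 1 it contains the graph of a map $\sigma:\Omega\to2^\Omega$. The set $\{(m,n):n\in\sigma(m)\}$ is closed, lies in $\Gamma_S$, and contains $\Gamma_\alpha$ for every $\alpha\in S$. It therefore equals $\Gamma_S$, so $\sigma=\sigma_S$.

The last assertion holds because $\beta\times\mathrm{id}$ carries $\Gamma_{S\beta}$ onto $\Gamma_S$. ∎

## 3. The main step

Fix a map $p:\Omega\to X$, and put $A=G(p)$ and $F=G(\pi p)$.

Call a surjective map $q:\Omega\to Z$ *admissible* if $A\subseteq G(q)$ and $\pi p=\psi q$ for some strictly PI map $\psi:Z\to Y$.

Call an admissible $q$ *terminal* if the following holds: whenever $q=\theta\varphi$, with $\varphi$ onto, $A\subseteq G(\varphi)$, and $\theta$ proximal or equicontinuous, the map $\theta$ is injective.

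Terminal maps exist. Start with $q_0=\pi p$. If $q_\gamma$ is not terminal, let $q_{\gamma+1}$ be a map $\varphi$ witnessing this. At limit ordinals take the induced map onto the inverse limit. Every $q_\gamma$ is admissible, and the sets $R_{q_\gamma}\subseteq\Omega\times\Omega$ strictly decrease, so the process stops.

**Proposition 3.** Let $q:\Omega\to Z$ be terminal, and put $R=R_q$ and $H=G(q)$. Then $R=\Gamma_H$. If $f:R\to W$ is a surjective map with $f(am,n)=f(m,n)$ for all $a\in A$ and $(m,n)\in R$, then $W$ is an M-system.

*Proof.* For nonempty $S\subseteq H$, let $\varphi_S=(q,\sigma_S)$, regarded as a map onto its image. Let $\theta_S$ be the projection of that image to $Z$, so that $q=\theta_S\varphi_S$. Then
$$\theta_S\text{ injective}\ \Longrightarrow\ \Gamma_S=R.\tag{3.1}$$
Indeed, injectivity says that $\sigma_S$ is constant on the fibres of $q$. For $(m,n)\in R$ and $\alpha\in S$, this gives $n\in\sigma_S(\alpha^{-1}n)=\sigma_S(m)$.

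**Step 1: $R=\Gamma_H$.** By Lemma 2, $G(\varphi_H)=H\supseteq A$. So $\theta_H$ is proximal by (2.1), and injective by terminality. Now apply (3.1).

We record two consequences, working from now on inside $R$. For nonempty open $U\subseteq R$, let $S(U)=\{\alpha\in H:\Gamma_\alpha\cap U\neq\emptyset\}$. The graphs that meet $U$ lie in the open set $T^{-1}U$, and the other graphs miss it. Since the union of the graphs is dense in $R$,
$$\overline{T^{-1}U}=\Gamma_{S(U)}.\tag{3.2}$$
Put $Q=Q(R)$, a symmetric relation containing $\Delta_\Omega$. Since $\Delta_\Omega$ is minimal, (P1) gives, for every $k\in\Omega$,
$$Q=\{z:z\rightsquigarrow(k,k)\}=\bigcap_{U\ni(k,k)\text{ open}}\overline{T^{-1}U}.\tag{3.3}$$
By (3.2), $Q$ is therefore a subsystem.

**Step 2: a criterion for injectivity.** *Let $q=\theta\varphi$ with $\varphi:\Omega\to V$ onto. If $G(\varphi)$ contains $A$ and every $\delta$ with $\Gamma_\delta\subseteq Q$, then $\theta$ is injective.*

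First, every factorization $q=\theta\varphi$ with $\varphi$ onto satisfies
$$Q(R_\theta)\subseteq\varphi^{(2)}Q.\tag{3.4}$$
To see this, let $z\in Q(R_\theta)$. By (P2), $z$ has a preimage $(m,n)\in R$ with $(m,n)\rightsquigarrow w$ for some $w\in R_\varphi$. The orbit closure of $w$ contains a graph $\Gamma_\beta$ with $\beta\in G(\varphi)\subseteq H$. So $(m,n)\rightsquigarrow(k,\beta k)$ by (P1). Applying the map $\mathrm{id}\times\beta^{-1}:R\to R$ gives $(m,\beta^{-1}n)\in Q$, and this pair also maps to $z$.

Now assume the hypothesis on $G(\varphi)$, and put $E=\varphi^{(2)}Q$. This is a symmetric subsystem of $R_\theta$ whose only minimal set is $\Delta_V$.

We claim that $E$ is an equivalence relation. Let $(u,v),(v,w)\in E$, and choose an a.p. point $(u',v',w')$ in the orbit closure of $(u,v,w)$. The pairs $(u',v')$ and $(v',w')$ are a.p. points of $E$, so $u'=v'=w'$. Hence $(u,w)\in Q(R_\theta)$ by (P1), and $(u,w)\in E$ by (3.4).

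Thus $\theta$ factors as $V\to V/E\to Z$. The first map is proximal. The second is equicontinuous, by (3.4) applied to $\Omega\to V/E$, and so is injective by terminality. Therefore $\theta$ is proximal, and terminality makes it injective.

**Step 3: transitivity.** Let $U\subseteq R$ be the preimage under $f$ of a nonempty open subset of $W$, and put $S=S(U)$. We check that Step 2 applies to $\varphi_S$.

Let $a\in A$ and $\alpha\in S$, and choose $k$ with $(k,\alpha k)\in U$. Then $(a^{-1}k,\alpha k)\in U\cap\Gamma_{\alpha a}$. So $SA\subseteq S$, and hence $Sa=S$ for all $a\in A$. By Lemma 2, $A\subseteq G(\varphi_S)$.

Next let $\Gamma_\delta\subseteq Q$, and take $\alpha$ and $k$ as above. For each $m$, (3.3) gives $(m,\delta m)\rightsquigarrow(k,k)$. Applying $\mathrm{id}\times\alpha:R\to R$, we get
$$(m,\alpha\delta m)\rightsquigarrow(k,\alpha k)\in U.$$
By (3.2), $(m,\alpha\delta m)\in\Gamma_S$. Hence $\Gamma_{S\delta}\subseteq\Gamma_S$, that is, $\sigma_S(\delta m)\subseteq\sigma_S(m)$ for all $m$. Since $Q$ is symmetric, the same holds for $\delta^{-1}$, so these inclusions are equalities. As $\delta\in H$, we obtain $\delta\in G(\varphi_S)$.

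By Step 2, $\theta_S$ is injective. Then (3.1) and (3.2) give $\overline{T^{-1}U}=R$. Thus $W$ is transitive, and its a.p. points are dense by Step 1. ∎

## 4. Proof of (A)

**Lemma 4.** If a system $W$ maps onto an M-system $N$, then some M-system in $W$ maps onto $N$.

*Proof.* By Zorn's lemma and compactness, we may assume that no proper subsystem of $W$ maps onto $N$. Let $U_1,U_2\subseteq W$ be nonempty and open. The set $W\setminus T^{-1}U_i$ is closed, invariant and proper, so its image misses a nonempty open set $O_i\subseteq N$.

By (M), some minimal set of $N$ meets $O_1$ and $O_2$. A minimal set of $W$ above it meets each $T^{-1}U_i$, and hence each $U_i$. Apply (M) again. ∎

For nonempty $S\subseteq G$, put $D(S)=\{\delta\in G:\Gamma_\delta\subseteq Q(\Gamma_S)\}$.

**Lemma 5.** Let $\emptyset\neq S\subseteq F$ and $S\subseteq A\,D(S)$. Then $\Gamma_S\subseteq R_q$ for every admissible $q$.

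*Proof.* Let $q_\gamma:\Omega\to Z_\gamma$ be the maps that $q$ induces to the levels of its tower, with $q_0=\pi p$. Each $G(q_\gamma)$ contains $A$. We prove $S\subseteq G(q_\gamma)$ by induction. The initial and limit stages are immediate.

Suppose $S\subseteq G(q_\gamma)$, and let $\theta:Z_{\gamma+1}\to Z_\gamma$ be the next step. If $\theta$ is proximal, use (2.1). If $\theta$ is equicontinuous, then $q_{\gamma+1}^{(2)}$ maps $\Gamma_S$ into $R_\theta$, and so maps $Q(\Gamma_S)$ into $Q(R_\theta)$, which is the diagonal. Thus $G(q_{\gamma+1})$ contains $D(S)$, and hence contains $A\,D(S)\supseteq S$. ∎

**Lemma 6.** Let $N$ be an M-system with $\Delta_X\subseteq N\subseteq R_\pi$. Then $N=p^{(2)}\tilde N$ for some M-system $\tilde N$ with $\Delta_\Omega\subseteq\tilde N\subseteq R_{\pi p}$. Moreover, $N\subseteq p^{(2)}R_q$ for every admissible $q$.

*Proof.* Lemma 4 gives an M-system $\tilde N\subseteq R_{\pi p}$ with image $N$. It contains a minimal set over $\Delta_X$, that is, a graph $\Gamma_a$ with $a\in A$. Replacing $\tilde N$ by $(\mathrm{id}\times a^{-1})\tilde N$, we may assume $\Delta_\Omega\subseteq\tilde N$.

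Put $S=\{\alpha:\Gamma_\alpha\subseteq\tilde N\}\subseteq F$. Density of a.p. points gives $\tilde N=\Gamma_S$, and transitivity gives $Q(\tilde N)=\tilde N$. So $S=D(S)$, and Lemma 5 applies. ∎

Fix a terminal map $q:\Omega\to Z$, with $\pi p=\psi q$ and $\psi$ strictly PI. Define
$$L=p^{(2)}R_q.$$
Then $\Delta_X\subseteq L\subseteq R_\pi$. By Proposition 3, $L$ is an M-system. By Lemma 6, it is the greatest M-system between $\Delta_X$ and $R_\pi$. In particular, $L$ does not depend on our choices or on the topology of $T$.

**(3)⇒(1).** If $L=\Delta_X$, then $p=\rho q$ for a map $\rho:Z\to X$. We have $G(q)\subseteq G(p)=A\subseteq G(q)$, so $\rho$ is proximal by (2.1). Also $\pi\rho=\psi$ is strictly PI.

**(1)⇒(3).** Let $\rho:X'\to X$ be proximal, with $\pi\rho$ strictly PI. Lift $p$ to $q':\Omega\to X'$. By (2.1), $G(q')=A$, so $q'$ is admissible. Lemma 6 gives $L\subseteq p^{(2)}R_{q'}=\Delta_X$.

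**(2)⇒(3).** If $L$ is minimal, it equals its subsystem $\Delta_X$.

**(3)⇒(2).** Let $N\subseteq R_\pi$ be an M-system. By Lemma 4, $N=(p\times\mathrm{id})W$ for some M-system $W\subseteq\Omega\times X$. By Lemma 1, $W$ contains the graph of a map $g:\Omega\to X$, and necessarily $\pi g=\pi p$.

Then $(g\times\mathrm{id})W$ is an M-system in $R_\pi$ containing $\Delta_X$. By (3) it equals $\Delta_X$. So $W$ is the graph of $g$. Hence $W$ is minimal, and so is $N$. ∎

## 5. Proof of (B)

We first recall Dai's definitions. Give $T$ the discrete topology. A minimal left ideal of $\beta T$ is a minimal system that maps onto $\Omega$, so it is isomorphic to $\Omega$. Thus $\Omega$ is the universal system used in [5].

A net $\delta_i\in G$ *$\tau$-converges* to $\alpha$ if, for every $m\in\Omega$, there are $m_i\to m$ with $\delta_im_i\to\alpha m$. For $\mathrm{id}\in S\subseteq G$, let $S'$ be the set of $\alpha\in S$ such that some net in $S$ $\tau$-converges to both $\alpha$ and $\mathrm{id}$.

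Put $F_0=F$ and $F_{\gamma+1}=F_\gamma'$, and take intersections at limit ordinals. This decreasing sequence stabilizes at $F_\infty=F_\infty'$. By definition,
$$\mathtt M_\infty=p^{(2)}\Gamma_{F_\infty},$$
and $\pi$ is *Ellis weakly mixing* if $F=AF'$. We use nothing about $\tau$ beyond these definitions.

First,
$$S'\subseteq D(S).\tag{5.1}$$
Indeed, let $\delta_i\in S$ $\tau$-converge to $\alpha$ and to $\mathrm{id}$. Given open sets $U\ni(m,\alpha m)$ and $O\ni(m,m)$ in $\Gamma_S$, some minimal set $\Gamma_{\delta_i}$ meets both. So $U$ meets $T^{-1}O$, which shows $(m,\alpha m)\rightsquigarrow(m,m)$ in $\Gamma_S$.

By (5.1), Lemma 5 applies to $F_\infty$. Hence $\mathtt M_\infty\subseteq p^{(2)}R_q=L$.

Conversely, lift $L$ to $\tilde L$ as in Lemma 6, and put $S=\{\alpha:\Gamma_\alpha\subseteq\tilde L\}$. Then $\mathrm{id}\in S\subseteq F$ and $\tilde L=\Gamma_S$. For each entourage $\varepsilon$ of $\tilde L$, compactness and (M) give $\delta_\varepsilon\in S$ whose graph is $\varepsilon$-dense in $\tilde L$. The net $(\delta_\varepsilon)$ $\tau$-converges to every element of $S$, so $S'=S$. The operation $S\mapsto S'$ is monotone, so induction gives $S\subseteq F_\infty$. Thus $L\subseteq\mathtt M_\infty$.

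Finally, suppose $F=AF'$. By (5.1), Lemma 5 applies to $F$. So $L$ contains $p^{(2)}\Gamma_F$, which is the closure of the set of a.p. points of $R_\pi$. Equality holds because $L$ has dense a.p. points. If $\pi$ is not proximal, this set is not $\Delta_X$, and so $\pi$ is not PI by (A). ∎

## 6. Proof of (C)

Now $T$ is a group.

**Lemma 7.** Let $\theta:W\to V$ be a map of metrizable systems, where $V$ is minimal and $W$ has dense a.p. points. If $B\subseteq W$ is residual, then $B\cap\theta^{-1}v$ is residual in $\theta^{-1}v$ for residually many $v\in V$.

*Proof.* We first show that the image of a nonempty open set has interior. Inside that open set, choose a closed neighbourhood $C$ of an a.p. point. Finitely many translates of $C$ cover the minimal set of that point. So finitely many translates of the closed set $\theta C$ cover $V$, and $\theta C$ has interior.

It suffices to treat a dense open $B$. For $U$ in a countable base of $W$, let $O_U$ be the interior of $\theta(U\cap B)$. If an open set $O$ meets $\theta U$, then $U\cap B\cap\theta^{-1}O$ is nonempty and open. Its image has interior, so $O$ meets $O_U$. Thus $\theta U\subseteq\overline{O_U}$.

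Let $v$ lie outside the meagre set $\bigcup_U(\overline{O_U}\setminus O_U)$. Then every basic set $U$ that meets $\theta^{-1}v$ also meets $B\cap\theta^{-1}v$. So $B\cap\theta^{-1}v$ is open and dense in $\theta^{-1}v$. ∎

In a metrizable transitive system, the points with dense orbit form the residual set $\bigcap_UT^{-1}U$, where $U$ runs over a countable base of nonempty open sets. So the Li–Yorke pairs are residual in $L$. Applying Lemma 7 to the first projection $L\to X$, and then to $\pi$, proves (C1).

For (C2) we use the following result.

**Mycielski's theorem [11].** If $K$ is a nonempty compact metric space without isolated points and $B\subseteq K\times K$ is residual, then $B\supseteq(C\times C)\setminus\Delta_K$ for some Cantor set $C\subseteq K$.

Let $q$ be the terminal map of §4 and $H=G(q)$. By Proposition 3, $\sigma_H(m)=q^{-1}(qm)$. By Lemma 2,
$$h(m)=p\big(q^{-1}(qm)\big)$$
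therefore defines a map $h:\Omega\to2^X$. Its image $\mathcal K$ is a minimal metrizable system. Each $K\in\mathcal K$ lies in one fibre of $\pi$, which gives a map $\mathcal K\to Y$.

Consider the metrizable system
$$W=\{(K,x,x'):K\in\mathcal K,\ x,x'\in K\}.$$
It is the image of $R_q$ under $(m,n)\mapsto(h(m),pm,pn)$. This map is unchanged when $m$ is replaced by $am$ with $a\in A$, so $W$ is an M-system by Proposition 3. Also, $W$ projects onto $L$, and its points with dense orbit project to Li–Yorke pairs.

Apply Lemma 7 to $W\to\mathcal K$. For residually many $K\in\mathcal K$, the Li–Yorke pairs are residual in $K\times K$. Such a $K$ has no isolated point $x$: otherwise $(x,x)$ would be a Li–Yorke pair, whereas $L\ne\Delta_X$ by (A). By Mycielski's theorem, $K$ contains a Cantor set of the required kind.

Finally, Lemma 7 applied to $\mathcal K\to Y$ shows that $\pi^{-1}y$ contains such a $K$ for residually many $y$. Intersecting this residual set with the one from (C1) completes the proof. ∎
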